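\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\scrB}{\mathscr B}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[A Short Proof of the Stability of Duals]{A Short Proof of the Stability
of Duals of Fusion Frames and Operator-Valued Frame Sequences}
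\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutyniok, Paternostro, and Philipp showed that duals of operator-valued frame
sequences and canonical duals of fusion frames are stable under perturbations.
Their proof for fusion frames is separate from the operator-valued one and much
more technical. In this paper, we deduce the fusion frame theorem from the
operator-valued theorem by means of one three-term identity for weighted
projections. The resulting bound is never larger than the original one, and a
lower bound on the weights is needed for the unperturbed fusion frame only. We
also include a short proof of the operator-valued results, so that the argument
is self-contained.
\end{abstract}

\maketitle

\section{Introduction}
Frames, which go back to Duffin and Schaeffer \cite{DS}, encode a vector by
redundant linear measurements from which it can be recovered stably. In
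distributed processing the measurements are vectors rather than scalars, which
leads to fusion frames \cite{CKL} and to operator-valued frames \cite{KLZ}.
Recovery is carried out with a dual system, and so one needs to know how far
this system moves when the measuring system is perturbed.

\subsection{Two Canonical Duals of a Fusion Frame}
A fusion frame $\calW=((W_i,c_i))_{i\in I}$ with frame operator $S_\calW$ can
be viewed as the operator-valued frame $(c_iP_{W_i})_{i\in I}$. As such, it has
the canonical dual $(c_iP_{W_i}S_\calW^{-1})_{i\in I}$, whose members are
usually not multiples of orthogonal projections. In order to stay among fusion
frames, Kutyniok, Paternostro, and Philipp \cite{KPP}, building on
\cite{G,HMBZ}, work with the \emph{canonical fusion frame dual}
\begin{equation}\label{e:ffdual}
\wt\calW:=\big((S_\calW^{-1}W_i,\;c_i\|S_\calW^{-1}|W_i\|)\big)_{i\in I}.
\end{equation}

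\subsection{Known Stability Results}
Perturbation bounds for canonical duals were given in \cite{S} for g-frames and
in \cite{HMP} for frame sequences. They were improved, and extended to all
duals of operator-valued frame sequences, in
\cite[Theorems 4.9, 4.12, and 4.13]{KPP}. Later variants concern approximate
duals \cite{HJM} and g-fusion frames \cite{GS}. The duals in \cite{GS} are of
the operator-valued kind rather than of the form \eqref{e:ffdual}.

The final and hardest result of \cite{KPP}, which we regard as its main
theorem, is the stability of \eqref{e:ffdual} (see \cite[Theorem 5.6]{KPP} and
also \cite{KPP2}). Its proof expresses the projection onto $S_\calW^{-1}W_i$
through the inverse of the auxiliary operator
$S_\calW^{-1}P_{W_i}+S_\calW P_{W_i^\perp}$. It then estimates, one after the
other, the changes in the inverse frame operator, the subspaces, the dual
weights, and the auxiliary operators. We are not aware of a simpler proof in
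the literature.

\subsection{Our Contribution}
We show that the auxiliary operators and all of these separate estimates can be
avoided. The $i$-th weight in \eqref{e:ffdual} is the norm of
$c_iP_{W_i}S_\calW^{-1}$, and the $i$-th subspace is the orthogonal complement
of its kernel. Thus, the fusion frame dual arises from the operator-valued one
by applying the map
\[
X\longmapsto \|X\|\,P_{(\ker X)^\perp}
\]
to each member. An elementary pointwise inequality for this map
(Lemma \ref{l:key}) transfers stability from one dual to the other. This gives
Theorem \ref{t:fusion}, which contains \cite[Theorem 5.6]{KPP} including its
explicit constant.

The three operator-valued theorems quoted above are reproved, also with their
constants, in Theorem \ref{t:ov}. That part only streamlines known arguments
(see Remark \ref{r:ov}); the new step is the transfer to fusion frames. Our
proofs use nothing beyond basic Hilbert space theory.

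\subsection{Outline}
Section \ref{s:duals} collects the definitions. Operator-valued frame sequences
are treated in Section \ref{s:ov}, and the fusion frame theorem is derived in
Section \ref{s:fusion}.

\subsection{Notation}
Let $\calH$ and $\calK$ be Hilbert spaces and let $I$ be an at most countable
set. We write $\scrB(\calH,\calK)$ for the bounded operators from $\calH$ to
$\calK$, and $P_V$ for the orthogonal projection onto a closed subspace $V$.
For an orthogonal projection $P$ we put $P^\perp:=\Id-P$. The \emph{support
projection} of $X\in\scrB(\calH,\calK)$ is $P_{(\ker X)^\perp}$.

\section{Operator-valued Sequences and Their Duals}\label{s:duals}
Here we recall the setting of \cite{KPP} and record the few facts we need.

\subsection{Operator-valued Frame Sequences}
A sequence $\calA=(A_i)_{i\in I}$ in $\scrB(\calH,\calK)$ is a \emph{Bessel
sequence} if its \emph{analysis operator} $T_\calA x:=(A_ix)_{i\in I}$ is
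bounded from $\calH$ to $\ell^2(I,\calK)$. Every bounded operator between these
spaces comes from exactly one Bessel sequence. We write
$S_\calA:=T_\calA^*T_\calA$, $\calH_\calA:=(\ker T_\calA)^\perp$, and
$P_\calA:=P_{\calH_\calA}$. A Bessel sequence $\calA$ is a \emph{frame
sequence} with bounds $0<\alpha\le\beta$ if
\[
\alpha\|x\|^2\le\|T_\calA x\|^2\le\beta\|x\|^2,\qquad x\in\calH_\calA,
\]
and a \emph{frame} if in addition $\calH_\calA=\calH$. A Bessel sequence
$\calB$ is a \emph{$\mu$-perturbation} of $\calA$ if
$\|T_\calA-T_\calB\|\le\mu$. If $\calA$ is a frame and $\mu<\sqrt\alpha$, the
triangle inequality shows that such a $\calB$ is a frame with bounds
\begin{equation}\label{e:bounds}
(\sqrt\alpha-\mu)^2\qquad\text{and}\qquad(\sqrt\beta+\mu)^2.
\end{equation}

\subsection{Duals}
We identify duals with their analysis operators. A \emph{dual} of a frame
sequence $\calA$ is then an operator $F\in\scrB(\calH,\ell^2(I,\calK))$ with
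\[
T_\calA^*F=P_\calA\qquad\text{and}\qquad F=FP_\calA.
\]
The self-adjoint operator $S_\calA^+:=(S_\calA|\calH_\calA)^{-1}P_\calA$ has
norm at most $1/\alpha$, and $T_{\wt\calA}:=T_\calA S_\calA^+$ is a dual, the
\emph{canonical} one. It satisfies
\begin{equation}\label{e:can}
\|T_{\wt\calA}\|\le\frac1{\sqrt\alpha}\qquad\text{and}\qquad
T_{\wt\calA}T_\calA^*=P_{\ran T_\calA}.
\end{equation}
Indeed, $T_{\wt\calA}^*T_{\wt\calA}=S_\calA^+$, and the self-adjoint operator
$T_\calA S_\calA^+T_\calA^*$ maps into $\ran T_\calA$ and is the identity
there.

\subsection{Fusion Frames}
A \emph{fusion sequence} $\calW=((W_i,c_i))_{i\in I}$ consists of closed
subspaces $W_i\subset\calH$ and weights $c_i\ge0$, where $c_i=0$ precisely when
$W_i=\{0\}$. It is a \emph{fusion frame} if $(c_iP_{W_i})_{i\in I}$ is a frame.
Bounds, $\mu$-perturbations, and the operators $T_\calW$ and $S_\calW$ refer to
this operator-valued sequence. The symbol $\wt\calW$, however, always denotes
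the fusion sequence \eqref{e:ffdual}.

\section{Perturbations of Operator-valued Frame Sequences}\label{s:ov}
The next theorem treats alternate duals, canonical duals, and best
approximation together. Only part (ii) with $\Delta=0$ will be needed for
fusion frames.

\begin{thm}\label{t:ov}
Let $\calA$ be a frame sequence with lower bound $\alpha$ and let $\calB$ be a
$\mu$-perturbation of $\calA$ with $\mu<\sqrt\alpha$ and
$\Delta:=\|P_\calA-P_\calB\|<1$. Put $d:=(\sqrt\alpha-\mu)^{-1}$. Then $\calB$
is a frame sequence with lower bound $d^{-2}$, and the following hold.
\begin{enumerate}
\item[{\rm (i)}] For every dual $F$ of $\calA$, the operator
$F':=T_{\wt\calB}+P_{\ker T_\calB^*}FP_\calB$ is a dual of $\calB$, and
\[
\|F'-F\|\le(\mu d+\Delta)\|F\|+d\Delta.
\]
\item[{\rm (ii)}] The canonical duals satisfy
\[
\|T_{\wt\calB}-T_{\wt\calA}\|\le
\Big(\frac1{\sqrt\alpha}+d\Big)\Big(\frac\mu{\sqrt\alpha}+\Delta\Big).
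\]
\item[{\rm (iii)}] If $\calA$ is a frame, in which case $\Delta=0$ holds
automatically by \eqref{e:bounds}, then no dual of $\calB$ is closer to $F$
than $F'$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $T:=T_\calA$, $U:=T_\calB$, $P:=P_\calA$, and $Q:=P_\calB$. Since
$QP=Q(\Id+P-Q)$ and the last factor is invertible, every $y\in\calH_\calB$ has
the form $y=Qx$ with $x\in\calH_\calA$. The lower bound follows from
\[
\|Uy\|=\|Ux\|\ge(\sqrt\alpha-\mu)\|x\|\ge d^{-1}\|y\|.
\]
Put $G:=T_{\wt\calB}$. By \eqref{e:can}, $\|G\|\le d$ and $\Pi:=GU^*$ is the
orthogonal projection onto $\ran U$.

(i). We have $F'=G+\Pi^\perp FQ$, which is a dual of $\calB$ because
$U^*\Pi^\perp=0$. Inserting $\Id=T^*F+P^\perp$ into $F'-FQ=G(\Id-U^*F)Q$ gives
\begin{equation}\label{e:diff}
F'-F=G(T-U)^*FQ+GP^\perp Q-FQ^\perp.
\end{equation}
As $P^\perp Q=(Q-P)Q$ and $FQ^\perp=F(P-Q)$, the three terms have norms at most
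$\mu d\|F\|$, $d\Delta$, and $\Delta\|F\|$.

(ii). Take $F=TS_\calA^+$. Then $F'-G=\Pi^\perp(T-U)S_\calA^+Q$ has norm at
most $\mu/\alpha$. Add this to the bound in (i) and use
$\|F\|\le1/\sqrt\alpha$.

(iii). Here $P=Q=\Id$. Every dual $F''$ of $\calB$ satisfies
$\Pi F''=GU^*F''=G$. Hence $F'-F=G-\Pi F=\Pi(F''-F)$, and so
$\|F'-F\|\le\|F''-F\|$.
\end{proof}

\begin{rem}\label{r:ov}
(a) The bound in (ii) is at most
\[
\frac{2\mu+(2\sqrt\alpha-\mu)\Delta}{\sqrt\alpha(\sqrt\alpha-\mu)},
\]
which is the bound of \cite[Theorem 4.9]{KPP}. In that paper a dual $F$ is
parametrized by $L=(F-T_{\wt\calA})|\calH_\calA$, and $F'$ is the dual called
$\wt\calB_L$. Since $\|F\|\le\alpha^{-1/2}+\|L\|$, part (i) yields
\[
\|F'-F\|\le\frac{\mu+(2\sqrt\alpha-\mu)\Delta}{\sqrt\alpha(\sqrt\alpha-\mu)}
+\Big(\frac{\mu}{\sqrt\alpha-\mu}+\Delta\Big)\|L\|.
\]
This is \cite[Theorem 4.12]{KPP} and, together with (iii),
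\cite[Theorem 4.13]{KPP}.

\smallskip
(b) The choice of $F'$, the argument for the lower bound, and the projection
argument in (iii) follow \cite{KPP}. Identity \eqref{e:diff} is a special case
of \cite[Lemma 4.8]{KPP} and a relative of Wedin's decomposition of the
difference of two pseudo-inverses \cite{W}. For vector frames, a similarly
direct computation appears in \cite[Section 4]{HJM}. In contrast to
\cite{KPP,HJM}, we need no estimate of the gap between $\ran T_\calA$ and
$\ran T_\calB$.
\end{rem}

\section{Perturbations of Fusion Frames}\label{s:fusion}
We now pass from operator-valued duals to fusion frame duals. For a bounded
operator $X$ with support projection $P$ we define the weighted projection
\[
\wh X:=\|X\|P,
\]
and we call $X$ \emph{$\kappa$-conditioned}, $\kappa>0$, if
$\|\wh Xx\|\le\kappa\|Xx\|$ for all $x\in\calH$.

\begin{lem}\label{l:key}
Let $X,Y\in\scrB(\calH,\calK)$ be $\kappa$- and $\kappa'$-conditioned,
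respectively. Put $E:=Y-X$ and let $P$ be the support projection of $X$. Then
\[
\|(\wh Y-\wh X)x\|\le\kappa'\|Ex\|+(1+\kappa+\kappa')\|E\|\,\|Px\|,
\qquad x\in\calH.
\]
\end{lem}

\begin{proof}
With the support projection $Q$ of $Y$ we have
\begin{equation}\label{e:three}
\wh Y-\wh X=\wh YP^\perp+\big(\|Y\|-\|X\|\big)QP-Q^\perp\wh XP.
\end{equation}
Since $XP^\perp=0$, the first term satisfies
\[
\|\wh YP^\perp x\|\le\kappa'\|YP^\perp x\|=\kappa'\|E(x-Px)\|
\le\kappa'\|Ex\|+\kappa'\|E\|\,\|Px\|.
\]
The second term contributes at most $\|E\|\,\|Px\|$. The third contributes at
most $\kappa\|E\|\,\|Px\|$, because taking adjoints and using $YQ^\perp=0$
gives
\[
\|Q^\perp\wh X\|=\|\wh XQ^\perp\|\le\kappa\|XQ^\perp\|
=\kappa\|EQ^\perp\|\le\kappa\|E\|.\qedhere
\]
\end{proof}

The second lemma shows that the first one applies to canonical duals.

\begin{lem}\label{l:hat}
Let $\calW=((W_i,c_i))_{i\in I}$ be a fusion frame with bounds
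$\alpha\le\beta$, and let $P_i$ be the support projection of
$X_i:=c_iP_{W_i}S_\calW^{-1}$. Then each $X_i$ is $(\beta/\alpha)$-conditioned,
and for $x\in\calH$ we have
\begin{equation}\label{e:hat}
T_{\wt\calW}x=(\wh X_ix)_{i\in I}\qquad\text{and}\qquad
c_i\|P_ix\|\le\beta\|X_ix\|.
\end{equation}
\end{lem}

\begin{proof}
The operator $X_i^*=c_iS_\calW^{-1}P_{W_i}$ has the closed range
$S_\calW^{-1}W_i$ and the norm $c_i\|S_\calW^{-1}|W_i\|$. This gives the first
relation. As $S_\calW P_i$ maps into $W_i$, we have $c_iP_i=X_i^*S_\calW P_i$.
Taking adjoints yields $c_iP_i=P_iS_\calW X_i$ and thus the second relation.
Together with $\|X_i\|\le c_i/\alpha$, it shows that $X_i$ is
$(\beta/\alpha)$-conditioned.
\end{proof}

The main theorem follows by summing the inequality of Lemma \ref{l:key} over
$I$.

\begin{thm}\label{t:fusion}
Let $\calW=((W_i,c_i))_{i\in I}$ be a fusion frame for $\calH$ with bounds
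$\alpha\le\beta$ whose non-zero weights are at least $\tau>0$. Let the fusion
sequence $\calV=((V_i,d_i))_{i\in I}$ be a $\mu$-perturbation of $\calW$ with
$0<\mu<\sqrt\alpha$, and put $c:=2\sqrt\beta+\mu$ and
$d:=(\sqrt\alpha-\mu)^{-1}$. Then $\calV$ is a fusion frame, and
\begin{equation}\label{e:main}
\|T_{\wt\calV}-T_{\wt\calW}\|\le
c^2d^3\min\Big\{1,\;2\mu\Big(\frac1{\sqrt\alpha}+\frac\beta{\alpha\tau}\Big)\Big\}.
\end{equation}
In particular, $\wt\calV$ is a $C\mu$-perturbation of $\wt\calW$ with the
constant of \cite[Theorem 5.6]{KPP},
\[
C=\frac{c^2+d^2}\alpha\left[\frac{1+(\alpha^{-1}+\beta)^2}{\sqrt\alpha}
\Big(\frac{\sqrt2}\tau+cd^2\Big)+d^2\big(1+c^2d^2\big)\right].
\]
\end{thm}

\begin{proof}
By \eqref{e:bounds}, $\calV$ is a fusion frame with bounds $d^{-2}$ and
$(\sqrt\beta+\mu)^2$. Consider the operator-valued canonical duals and their
difference,
\[
X_i:=c_iP_{W_i}S_\calW^{-1},\qquad Y_i:=d_iP_{V_i}S_\calV^{-1},\qquad
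E_i:=Y_i-X_i,
\]
and fix a unit vector $x\in\calH$. Since $\alpha^{-1/2}\le d$, we obtain from
\eqref{e:can} and Theorem \ref{t:ov}(ii) the following bounds in
$\ell^2(I,\calH)$:
\begin{equation}\label{e:l2}
\|(X_ix)_i\|\le\frac1{\sqrt\alpha},\qquad\|(Y_ix)_i\|\le d,\qquad
\|(E_ix)_i\|\le\veps:=\frac{2\mu d}{\sqrt\alpha}.
\end{equation}
As $x$ is arbitrary, also $\|E_i\|\le\veps$. By Lemma \ref{l:hat}, $X_i$ is
$u^2$-conditioned and $Y_i$ is $v^2$-conditioned, where
$u:=\sqrt\beta\,d\ge1$ and $v:=(\sqrt\beta+\mu)d\ge1$. Note that
$1+u^2+v^2\le(u+v)^2=c^2d^2$. Moreover, \eqref{e:hat} gives
$\|P_ix\|\le(\beta/\tau)\|X_ix\|$ for the support projection $P_i$ of $X_i$
(if $c_i=0$, then $P_i=0$). Hence, by Lemma \ref{l:key},
\[
\|(\wh Y_i-\wh X_i)x\|\le
c^2d^2\Big(\|E_ix\|+\frac{\veps\beta}\tau\|X_ix\|\Big).
\]
Taking $\ell^2$-norms and using \eqref{e:hat} and \eqref{e:l2}, we arrive at
\[
\|(T_{\wt\calV}-T_{\wt\calW})x\|\le
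c^2d^2\veps\Big(1+\frac\beta{\tau\sqrt\alpha}\Big).
\]
The left-hand side is also at most
$u^2\|(X_ix)_i\|+v^2\|(Y_ix)_i\|\le c^2d^3$. This proves \eqref{e:main}.

It remains to compare the constants. If $\mu d\ge1/4$, then $c^2\ge4\alpha$
gives $C\mu\ge c^4d^4\mu/\alpha\ge c^2d^3$. Otherwise
$\sqrt\alpha\,d=1+\mu d<5/4$, so that $d^3\le2\alpha^{-3/2}$. Since
$(\alpha^{-1}+\beta)^2\ge4\beta/\alpha$ and $cd^2\ge\alpha^{-1/2}$, we then
have
\[
C\ge\frac{c^2}{\alpha^{3/2}}\cdot\frac{4\beta}\alpha
\Big(\frac1\tau+\frac1{\sqrt\alpha}\Big)
\ge2c^2d^3\Big(\frac\beta{\alpha\tau}+\frac1{\sqrt\alpha}\Big).
\]
In both cases the right-hand side of \eqref{e:main} is at most $C\mu$.
\end{proof}

\begin{rem}
(a) In \cite[Theorem 5.6]{KPP}, all weights of both $\calW$ and $\calV$ must be
at least $\tau$. Theorem \ref{t:fusion} imposes no such condition on $\calV$.
In particular, for finite $I$ it applies to every fusion frame and to all of
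its $\mu$-perturbations with $\mu<\sqrt\alpha$.

\smallskip
(b) Identity \eqref{e:three} is a weighted form of the familiar splitting
$Q-P=QP^\perp-Q^\perp P$. Bounding such products in norm by means of $Y-X$ is
classical in the perturbation theory of pseudo-inverses \cite{St,W}. However,
norm bounds cannot be summed over $I$. The point of Lemma \ref{l:key} is that
both terms on its right-hand side are square summable in our application.

\smallskip
(c) The content of Lemma \ref{l:hat} is known. Fusion frame duals are described
through ranges and norms of operators in \cite[Section 3.2]{KPP}, although the
stability proof there does not use this description. The inequality in
\eqref{e:hat} is the one underlying \cite[Theorem 2.4]{G}; see also
\cite[Lemma 5.4]{KPP}.
\end{rem}

We finish by showing that the dependence on $\tau$ cannot be removed.

\begin{ex}
Let $n\ge5$, $\tau:=n^{-1/2}$, and let $e_0,\dots,e_n$ be the standard basis of
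$\C^{n+1}$. Put $W_0=V_0:=\{e_0\}^\perp$ with $c_0=d_0:=1/2$, and
\[
W_i:=\linspan\{e_0\},\qquad V_i:=\linspan\{e_0,e_i\},\qquad c_i=d_i:=\tau
\]
for $1\le i\le n$. Then $S_\calW=\diag(1,\frac14,\dots,\frac14)$ and
$S_\calV=\diag(1,\frac14+\tau^2,\dots,\frac14+\tau^2)$. Thus $\alpha=1/4$,
$\beta=1$, and $\mu:=\|T_\calW-T_\calV\|=\tau<\sqrt\alpha$. Passing to the
duals leaves all subspaces unchanged. For $i\ge1$ the weights of $\wt\calW$
equal $\tau$, while those of $\wt\calV$ equal
$\tau/(\frac14+\tau^2)\ge2\tau$. Therefore
\[
\|(T_{\wt\calV}-T_{\wt\calW})e_0\|\ge\sqrt n\,\tau=1=\frac\mu\tau,
\]
although $\alpha$ and $\beta$ are fixed and $\mu\to0$ as $n\to\infty$.
\end{ex}

\end{document}
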